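# Orbit-Closure Problems for Commutative Groups and Beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many questions in algebraic complexity, optimisation and program analysis ask whether two orbit closures of a matrix group meet, or whether one contains the other. Both problems can be solved in polynomial time when the group is a torus. For general commutative groups, which may contain unipotent matrices, their complexity has been open.

We settle this question for groups presented, as tori are, in a basis that diagonalises their semisimple elements. Intersection remains in polynomial time. Containment is polynomial-time equivalent to approximate polynomial satisfiability. It is therefore NP-hard, and as hard as containment for arbitrary algebraic groups.

We then transfer the lower bound to the powers $H^n$ of a fixed connected group $H$. Containment is hard whenever $H$ is neither a torus nor unipotent, for example when $H=\mathrm{SL}_2$. Intersection is hard whenever $H$ is not the direct product of a reductive group and a unipotent group. Our main tools are the block structure of commutative matrix groups and a global Łojasiewicz inequality.

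## 1 Introduction

### 1.1 Orbits, Closures and Complexity

A *linear algebraic group* is a subgroup $G\le \mathrm{GL}_d(\mathbb C)$ cut out by polynomial equations. Its orbits $G\cdot v$ need not be closed. For instance, under the scalar matrices the orbit of a non-zero vector is a punctured line, whose closure also contains the origin. We write $\overline{G\cdot v}$ for the closure, which is the same in the Zariski and Euclidean topologies.

Given $G$ and $v,w\in\mathbb C^d$, there are three basic decision problems.

- **Orbit Equality** asks whether $w\in G\cdot v$.
- **Orbit-Closure Intersection** asks whether $\overline{G\cdot v}\cap\overline{G\cdot w}\neq\varnothing$.
- **Orbit-Closure Containment** asks whether $w\in\overline{G\cdot v}$.

For $w=0$ the last two coincide and are called the *null-cone problem*.

These problems encompass graph isomorphism, non-commutative identity testing, and the border-complexity questions of geometric complexity theory; see [10] for an account. Intersection is in polynomial time for simultaneous conjugation and for the left-right action [11, 12], and is at least as hard as graph isomorphism for certain tensor actions [20]. Bläser, Ikenmeyer, Lysikov, Pandey and Schreyer [7] showed that containment is NP-hard for products of general linear groups acting on 3-tensors. In contrast, Bürgisser, Doğan, Makam, Walter and Wigderson [10] solved all three problems in polynomial time for every torus action.

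A torus is a connected commutative group of diagonalisable matrices. A general commutative group also has a unipotent part. Ait El Manssour, Kenison, Shirmohammadi, Varonka and Worrell [2] record the complexity of the closure problems for such groups as open. Their own subject is different: they decide whether a given variety is an orbit closure of a commutative group. We use their structural analysis to resolve the open problem.

### 1.2 Beyond Tori

Input constants lie in a fixed number field $K\subseteq\mathbb C$, and reductions are polynomial-time many-one reductions. We use two input formats.

- An **explicit presentation** consists of arithmetic circuits for the equations of a variety $X$ and for a polynomial map $\rho$ on $X$. It is promised that $\rho(X)$ is a linear algebraic group.
- A **split presentation** consists of generators, in binary, of a lattice $\Lambda\subseteq\mathbb Z^d$, and of pairwise commuting nilpotent matrices $N_1,\dots,N_n$. The lattice defines a diagonal group $H_\Lambda$ (see Section 2), with which the $N_i$ must commute. The group presented is
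$$G=H_\Lambda\cdot\{\exp(a_1N_1+\dots+a_nN_n):a\in\mathbb C^n\}.$$

Every commutative linear algebraic group has the second form in a suitable basis. Split presentations extend the weight matrices used for tori in [10]. They can be converted to explicit presentations in polynomial time, using repeated squaring for the equations of $H_\Lambda$.

Our benchmark for hardness is **Approximate Polynomial Satisfiability** (APS). Given circuits for a polynomial map $q:\mathbb C^m\to\mathbb C^l$, it asks whether $0\in\overline{q(\mathbb C^m)}$. Guo, Saxena and Sinhababu [16] showed that APS is NP-hard and lies in PSPACE. It has recently been placed in the counting hierarchy [1, 5]; see also [3]. We call a problem *APS-complete* if it is interreducible with APS.

**Example 1.** The matrices
$$t\begin{pmatrix}1&0&0&0&0\\ a&1&0&0&0\\ b&0&1&0&0\\ a^2&2a&0&1&0\\ ab&b&a&0&1\end{pmatrix},\qquad t\ne0,\quad a,b\in\mathbb C,$$
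form a commutative group. The orbit of the first unit vector consists of the points $t(1,a,b,a^2,ab)$. Taking $(t,a,b)=(k^{-4},k,k^3)$ with $k\to\infty$ shows that $(0,0,0,0,1)$ lies in its closure. This reflects the fact that the equations $a^2=0$ and $ab=1$ have approximate solutions, although they have no exact one. We will encode every instance of APS in this way. ◀

### 1.3 Application to Loop Invariants

Consider a loop with a nondeterministic choice of linear updates:

```
x ← v
while (*) do
    choose i in {0,…,n}
    x ← M_i x
```

Its polynomial invariants are the polynomials that vanish on all reachable states. They are computable [18], and they prove a state $w$ unreachable exactly when $w$ lies outside the Zariski closure of the reachable set. Commutativity of the updates does not make this test tractable.

**Corollary 2.** *Deciding whether $w$ satisfies all polynomial invariants of such a loop is APS-hard, even when $v$ and $w$ are integer vectors and the $M_i$ are commuting integer matrices.*

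### 1.4 Overview of the Results

Our main theorem is the following.

**Theorem 3.** *For commutative groups given by split presentations:*

1. *Orbit-closure intersection is decidable in polynomial time.*
2. *Orbit-closure containment is APS-complete. Hardness holds already for representations of $\mathbb G_m\times\mathbb G_a^n$. Moreover, containment for arbitrary explicitly presented groups reduces to this case.*

Here $\mathbb G_m$ and $\mathbb G_a$ are the multiplicative and additive groups of $\mathbb C$.

The second theorem concerns representations of the powers of one group. The input consists of $n$, circuits for the matrix entries of a representation of $H^n$, and two vectors. The field $K$ may depend on $H$.

**Theorem 4.** *Fix a connected linear algebraic group $H$ defined over $\overline{\mathbb Q}$.*

1. *If $H$ is neither a torus nor unipotent, then orbit-closure containment for the groups $H^n$ is APS-complete.*
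2. *If $H$ is not the direct product of a reductive group and a unipotent group, then orbit-closure intersection for the groups $H^n$ is APS-hard.*

*In both cases hardness holds for direct sums of representations of bounded dimension, each depending on at most six factors.*

The two exceptions in Item 1 are natural. Tori given by their weights are handled by [10]. Orbits of unipotent groups are closed [8], so for these groups containment is just orbit equality. In particular, the containment algorithm of [10] extends to the powers of no other connected reductive group unless $\mathrm P=\mathrm{NP}$.

The starting point of the proofs is the key observation of [2]. In a suitable basis a commutative group consists of block-diagonal matrices, each block being a scalar times a unitriangular matrix. The scalars are governed by a lattice and can be read off from one coordinate per block of an orbit point. The unitriangular part is parametrised polynomially by the exponential map. We develop this in three steps.

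1. The scalars identify the unique closed orbit inside an orbit closure. This reduces intersection to orbit equality.
2. The scalars can also suppress all but the highest-degree coordinates of the exponential. Used in this way, they encode the closure of the image of a cubic map.
3. The cubic map can be chosen so that each component has at most five variables. This locality lets us realise the construction inside $H^n$.

Several ingredients have precedents. For tori, the reduction in Step 1 is in [10]. Our test for orbit equality follows the method of Babai et al. [4] for commuting matrices. The representations in Step 2 are instances of the Hassett–Tschinkel correspondence [17], closely related to the Euler-symmetric varieties of Fu and Hwang [13]. Simulating infinitesimals by repeated squaring is a familiar device; see, e.g., [9]. Step 3 uses the classical theory of observable subgroups [6, 15].

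We do not determine the complexity of containment when the unipotent part has fixed positive dimension. Nor do we address the cost of computing a split presentation from other descriptions of a group.

### 1.5 Organisation

Section 2 collects the results that we quote. Section 3 proves the first part of Theorem 3. Section 4 proves the second part and Corollary 2. Section 5 proves Theorem 4.

## 2 Primer on Algebraic Groups

**Closures.** The image of a complex variety under a polynomial map is constructible, so its Zariski and Euclidean closures agree [22]. We therefore argue with convergent sequences throughout. We use the following weak form of an inequality of Ji, Kollár and Shiffman.

**Fact 5** ([19]). *Let $p_1,\dots,p_k\in\mathbb C[z_1,\dots,z_N]$, with $N\ge2$, have degree at most two and a non-empty zero set $Z$. There are $C>0$ and an integer $e\geq1$ such that, for all $z\in\mathbb C^N$,*
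$$\operatorname{dist}(z,Z)^e\le C\,\max_i|p_i(z)|\,(1+\|z\|)^{4^N}.$$

**Lattices.** For a subgroup $\Lambda\subseteq\mathbb Z^d$, put
$$H_\Lambda=\{t\in\mathbb G_m^d: t^\lambda=1\text{ for all }\lambda\in\Lambda\},\qquad t^\lambda=\prod_i t_i^{\lambda_i}.$$
We regard $H_\Lambda$ as a group of diagonal matrices. It equals $\operatorname{Hom}(\mathbb Z^d/\Lambda,\mathbb C^\times)$, and $t^\lambda$ is identically $1$ on it only if $\lambda\in\Lambda$. Since $\mathbb C^\times$ is divisible, characters extend from subgroups of $\mathbb Z^d/\Lambda$. This gives the next fact.

**Fact 6.** *Let $E\subseteq\{1,\dots,d\}$. A tuple $\tau\in\mathbb G_m^E$ extends to an element of $H_\Lambda$ if and only if $\tau^\lambda=1$ for all $\lambda\in\Lambda\cap\mathbb Z^E$.*

Lattice membership, bases of sublattices such as $\Lambda\cap\mathbb Z^E$, and linear programs are all computable in polynomial time [23]. So is the truth of an equation $\tau^\lambda=1$ with entries of $\tau$ in $K^\times$ and exponents in binary [14]. We also need strict complementarity from linear programming.

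**Fact 7** ([23]). *For every subspace $L\subseteq\mathbb Q^S$ there are non-negative vectors $\lambda\in L$ and $c\in L^\perp$ whose supports partition $S$.*

**Stabilisers.** All representations are finite-dimensional and algebraic. An orbit $G\cdot u$ is a smooth locally closed subvariety, and the orbit map is a submersion onto it [8]. The map thus has local continuous sections, which yields the following.

**Fact 8.** *If $g_k u\to gu$ with $g_k,g\in G$, then $g_k=c_kb_k$, where $c_k\to g$ and each $b_k$ fixes $u$.*

A closed subgroup $B\le G$ is *observable* if it is the stabiliser of a vector in some representation of $G$.

**Fact 9** ([6], [15, Chapter 1]). *Let $B$ be a closed subgroup of a connected group $G$, both defined over $\overline{\mathbb Q}$.*

1. *If $B$ is observable, then every representation of $B$ embeds $B$-equivariantly in a representation of $G$.*
2. *If $B$ is isomorphic to $\mathbb G_m$ or $\mathbb G_a$, then it is observable.*
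3. *If $G/B$ is affine, then $B$ is the stabiliser of a vector whose orbit is closed.*

## 3 Intersection for Commutative Groups

Fix a split presentation of $G$. Let $\mathfrak u$ be the span of $N_1,\dots,N_n$, and put $U=\exp(\mathfrak u)$.

Group the coordinates into *blocks*, placing $i$ and $j$ together when $e_i-e_j\in\Lambda$. This gives a decomposition $\mathbb C^d=V_1\oplus\dots\oplus V_r$ into the distinct weight spaces of $H_\Lambda$. Each $N_i$ commutes with $H_\Lambda$ and so preserves every block.

An element of $H_\Lambda$ acts on $V_i$ by a scalar $t_i$. The tuples $(t_1,\dots,t_r)$ that arise form the group $H_\Gamma$, where $\Gamma\subseteq\mathbb Z^r$ is obtained from $\Lambda$ by summing coordinates within blocks. We identify $H_\Lambda$ with $H_\Gamma$. We write $v_i\in V_i$ for the components of a vector $v$, and $\operatorname{supp}v=\{i:v_i\neq0\}$.

Let $\mathfrak m$ be the span of all non-empty products of the $N_i$, and put $A=\mathbb C\cdot\mathrm{Id}\oplus\mathfrak m$. The algebra $A$ is commutative and $\mathfrak m^d=0$. A basis of $\mathfrak m$ consisting of products of fewer than $d$ generators can be found greedily in polynomial time.

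### 3.1 Separating the Two Factors

The unipotent factor is handled by viewing its orbit as a group.

**Lemma 10.** *The orbit $U\cdot v$ is closed, and membership in it is decidable in polynomial time.*

*Proof.* Assume $v\ne0$, and let $J=\{a\in A:av=0\}$. Since $A$ is commutative, $J$ is an ideal. It lies in $\mathfrak m$, because elements outside $\mathfrak m$ are invertible. The map $a\mapsto av$ is a linear isomorphism $A/J\to Av$.

In $A/J$, the maps $\exp$ and $\log$ are mutually inverse polynomial bijections between $\mathfrak m/J$ and $1+\mathfrak m/J$. The orbit $U\cdot v$ corresponds to the exponential of the subspace $(\mathfrak u+J)/J$. Hence it is closed.

To test whether $w\in U\cdot v$, solve the linear system $w=(1+a)v$ for $a\in\mathfrak m$, and reject if there is no solution. A solution is unique modulo $J$. Thus $w\in U\cdot v$ exactly when $\log(1+a)v\in\mathfrak u v$, which is a second linear system. The logarithm has fewer than $d$ terms, so all numbers have polynomial size. ∎

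Now let $i\in\operatorname{supp}v$. Since $\mathfrak m$ is nilpotent, $v_i\notin\mathfrak mv_i$, and so $Av_i=\mathbb Cv_i\oplus\mathfrak mv_i$. Let $\ell_i:Av_i\to\mathbb C$ give the coefficient of $v_i$ in this decomposition. Then
$$\ell_i\big((tuv)_i\big)=t_i\qquad\text{for all }t\in H_\Gamma,\ u\in U. \tag{1}$$
The functional $\ell_i$ plays the role of the distinguished coordinate of a block in [2].

**Proposition 11.** *Orbit equality for split presentations is decidable in polynomial time.*

*Proof.* Given $v$ and $w$, accept if and only if the following tests succeed.

1. The two vectors have the same support $S$. For each $i\in S$ we have $w_i\in Av_i$ and $\tau_i:=\ell_i(w_i)\ne0$.
2. We have $\tau^\lambda=1$ for every $\lambda$ in a basis of $\Gamma\cap\mathbb Z^S$.
3. The vector $w'=\sum_{i\in S}\tau_i^{-1}w_i$ lies in $U\cdot v$.

If $w=tuv$, then $\tau_i=t_i$ by (1), and $w'=uv$. So all three tests succeed.

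Conversely, suppose that they succeed. By Fact 6, $\tau$ extends to some $t\in H_\Gamma$. Then $w=tw'\in G\cdot v$.

Each test takes polynomial time, by Section 2 and Lemma 10. ∎

### 3.2 The Closed Orbit in an Orbit Closure

Call an index $i$ *essential* for $v$ if some non-negative $\lambda\in\Gamma$, supported inside $\operatorname{supp}v$, has $\lambda_i>0$. Let $E(v)$ be the set of essential indices, and put
$$v^\circ=\sum_{i\in E(v)}v_i .$$
A non-negative rational combination witnessing essentiality can be scaled into $\Gamma$. Hence $E(v)$ can be computed by solving one linear program for each index.

**Lemma 12.** *We have $v^\circ\in\overline{G\cdot v}$. Furthermore, $y^\circ\in G\cdot v^\circ$ for every $y\in\overline{G\cdot v}$.*

*Proof.* Write $S=\operatorname{supp}v$ and $E=E(v)$. Apply Fact 7 to $L=\mathbb Q\Gamma\cap\mathbb Q^S$, obtaining $\lambda$ and $c$. Every non-negative vector of $L$ is orthogonal to $c$, so its support lies in that of $\lambda$. Thus $\lambda$ has support $E$ and $c$ has support $S\setminus E$. After scaling we may assume $\lambda\in\Gamma$.

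The orthogonal complement of $L$ in $\mathbb Q^S$ is the projection of $\Gamma^\perp\subseteq\mathbb Q^r$. So, after scaling, $c$ extends to an integer vector orthogonal to $\Gamma$. Then $(\varepsilon^{c_1},\dots,\varepsilon^{c_r})\in H_\Gamma$ for all $\varepsilon\neq0$. Applying this element to $v$ and letting $\varepsilon\to0$ gives $v^\circ$. This proves the first assertion.

For the second, write $y=\lim_k t^{(k)}u_kv$ with $t^{(k)}\in H_\Gamma$ and $u_k\in U$. Clearly $\operatorname{supp}y\subseteq S$. For $i\in S$ we have $y_i\in Av_i$, and (1) gives
$$t_i^{(k)}\longrightarrow\tau_i:=\ell_i(y_i).$$
The relation $(t^{(k)})^\lambda=1$ has non-negative exponents, so it passes to the limit. Hence $\tau_i\neq0$ for all $i\in E$.

It follows that $E\subseteq\operatorname{supp}y\subseteq S$. The first inclusion and the vector $\lambda$ show that $E\subseteq E(y)$. The second inclusion shows that $E(y)\subseteq E$. Therefore $y^\circ=\sum_{i\in E}y_i$.

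Since $\tau_i\ne0$ on $E$, all relations in $\Gamma\cap\mathbb Z^E$ also pass to the limit. By Fact 6 there is $t\in H_\Gamma$ with $t_i=\tau_i$ for $i\in E$. Now
$$u_kv^\circ=\sum_{i\in E}\big(t^{(k)}_i\big)^{-1}\big(t^{(k)}u_kv\big)_i\longrightarrow t^{-1}y^\circ .$$
The orbit $U\cdot v^\circ$ is closed by Lemma 10. Hence $y^\circ\in tU\cdot v^\circ\subseteq G\cdot v^\circ$. ∎

*Proof of Theorem 3(1).* If $y$ lies in both orbit closures, then $y^\circ$ lies in both $G\cdot v^\circ$ and $G\cdot w^\circ$, so these orbits coincide. Conversely, if they coincide, then $v^\circ$ lies in both closures. The algorithm therefore computes $v^\circ$ and $w^\circ$ and applies Proposition 11. ∎

**Example 13.** Let $G$ act on $\mathbb C^4$ by
$$(x_1,x_2,x_3,x_4)\mapsto\big(sx_1,\ s(x_2+ax_1),\ s^{-1}x_3,\ s'x_4\big),$$
where $s,s'\in\mathbb G_m$ and $a\in\mathbb G_a$. There are three blocks, and $\Gamma$ is generated by $(1,1,0)$. For $v=(1,0,1,1)$ we get $v^\circ=(1,0,1,0)$. The orbit closure of $w=(2,7,c,0)$ meets that of $v$ exactly when $c=1/2$. ◀

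## 4 Containment for Commutative Groups

### 4.1 A Local Normal Form for Image Closures

The **Image-Closure** problem takes circuits for tuples of polynomials $p$ and $q$. It asks whether $0\in\overline{q(V(p))}$, where $V(p)$ is the zero set of $p$. APS is the case in which $p$ is empty. Containment for an explicit presentation is the case $V(p)=X$ and $q(x)=\rho(x)v-w$.

Call a non-zero cubic form *small* if it has at most five variables and integer coefficients of absolute value at most two. Up to renaming variables, there are finitely many small forms.

**Proposition 14.** *From an instance of Image-Closure one can compute in polynomial time a tuple $F=(F_0,\dots,F_m)$ of small forms in $x_1,\dots,x_n$ such that the instance is positive if and only if*
$$b:=(1,0,\dots,0)\in\overline{F(\mathbb C^n)} .$$
*In particular, Image-Closure is APS-complete.*

*Proof.* We first simplify the instance in three ways.

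*Constants.* Write $K=\mathbb Q(\theta)$. Replace $\theta$ by a new variable, and add its minimal polynomial to $p$. The new image is the union of the images for the finitely many conjugate instances. These instances all have the same answer, since automorphisms of $\mathbb C$ respect Zariski closure. Replace each inverse $1/c$ of an integer by a variable $y$ with the equation $cy=1$, and build integers from $1$ by circuits.

*Non-emptiness.* Add a variable $e$, replace $p$ by $(e(e-1),(1-e)p)$, and replace $q$ by $(q,e)$. The variety is now non-empty. The answer is unchanged, since the new points have $e=1$.

*Gates.* Introduce a variable for each gate. Add an equation of the form $z=1$, $z=z'\pm z''$ or $z=z'z''$ defining each non-input gate, and an equation $z=0$ for each gate that computes a component of $p$.

We now have polynomials $p_1,\dots,p_k$ of degree at most two in $z_1,\dots,z_N$, each involving at most three variables. Their zero set $Z$ is non-empty. The question is whether some sequence in $Z$ has $z_j\to0$ for all $j$ in a given set $J$.

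It does not suffice to require that the $p_i$ tend to zero, since points far from the origin may nearly satisfy the equations without being near $Z$. We therefore amplify the errors. Put $M=2N$, introduce variables $\sigma,r_0,\dots,r_M$, and let $\Phi$ be the tuple of the following polynomials:

- (a) $\sigma$, $\ \sigma r_0-1$, and $\sigma z_i$ for $1\le i\le N$;
- (b) $r_{j+1}-r_j^2$ for $0\le j<M$;
- (c) $r_M\,p_i(z)$ for $1\le i\le k$;
- (d) $z_j$ for $j\in J$.

We claim that the instance is positive if and only if $\Phi\to0$ along some sequence.

Suppose that $z^{(\nu)}\in Z$ is a sequence whose $J$-coordinates tend to zero. Set $r_0=\nu(1+\|z^{(\nu)}\|)$, $\sigma=1/r_0$ and $r_j=r_0^{2^j}$. Then $\Phi\to0$ as $\nu\to\infty$.

Conversely, suppose that $\Phi\to0$ along a sequence. By (a), $\sigma(1+\|z\|)\to0$ and $\sigma r_0\to1$. So eventually
$$|r_0|/2\ge1+\|z\|\geq 1 .$$
By (b), eventually $|r_{j+1}|\ge|r_j|^2-1$ for all $j$. When $|r_j|\geq2$, this implies $|r_{j+1}|/2\ge(|r_j|/2)^2$. Induction on $j$ gives
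$$|r_M|\ge(1+\|z\|)^{2^M}=(1+\|z\|)^{4^N}.$$
Now (c) and Fact 5 show that $\operatorname{dist}(z,Z)\to0$. Replace each $z$ by a nearest point of $Z$. By (d), the $J$-coordinates of these points tend to zero. This proves the claim.

Finally we homogenise. Write $y$ for the variables of $\Phi=(\Phi_1,\dots,\Phi_m)$. Each $\Phi_j$ has degree at most three, at most four variables, and integer coefficients of absolute value at most two. With a new variable $y_0$, define the small forms
$$F_0=y_0^3,\qquad F_j=y_0^3\,\Phi_j(y/y_0)\quad(1\le j\le m).$$
If $\Phi(y)\to0$, then $F(1,y)\to b$. If $F(y_0,y)\to b$, then $y_0^3\to1$, and so $\Phi(y/y_0)\to0$.

The condition $b\in\overline{F(\mathbb C^n)}$ is the instance $F-b$ of APS, which gives the last assertion. ∎

### 4.2 From Cubic Maps to Orbits

Fix $F$ and $b$ as in Proposition 14. Let $I_j$ index the variables of $F_j$. Let $P_j$ be the space with basis consisting of $F_j$ and all monomials of degree at most two in these variables. Put
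$$W_j=P_j^*,\qquad W=W_0\oplus\dots\oplus W_m .$$
Then $\dim W_j\le22$. We index the coordinates of $W_j$ by the chosen basis of $P_j$. For $x\in\mathbb C^n$, let $\operatorname{ev}(x)\in W$ be the vector whose coordinate at a basis polynomial $f$ is $f(x)$.

For $f\in P_j$ and $a\in\mathbb C^n$, the difference $f(x+a)-f(x)$ has degree at most two in $x$. So $P_j$ is invariant under translation. Dualising gives a representation $T$ of $\mathbb G_a^n$ on $W$ such that
$$T(a)\operatorname{ev}(x)=\operatorname{ev}(x+a).$$
By Taylor's formula, $T(a)=\exp(\sum_i a_iN_i)$, where $N_i$ is the transpose of $\partial/\partial x_i$ on each $P_j$. The $N_i$ are commuting nilpotent integer matrices.

For $\tau\in\mathbb G_m$, let $\delta(\tau)$ multiply the coordinate at $f$ by $\tau^{\deg f-3}$. Then
$$\delta(\tau)\operatorname{ev}(x)=\tau^{-3}\operatorname{ev}(\tau x),\qquad \delta(\tau)T(a)\delta(\tau)^{-1}=T(\tau a). \tag{2}$$
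The first identity holds because the basis polynomials are homogeneous. The second can be checked on each $W_j$ using the evaluation functionals, which span it.

Set $v=\operatorname{ev}(0)$. Let $w\in W$ have coordinate $b_j$ at $F_j$ and coordinate $0$ at every monomial of degree at most two. As $w$ annihilates all polynomials of degree at most two, it is fixed by every $T(a)$. It is also fixed by every $\delta(\tau)$.

**Lemma 15.** *The following are equivalent:*

1. $b\in\overline{F(\mathbb C^n)}$;
2. $w\in\overline{\{\delta(\tau)T(a)v:\tau\in\mathbb G_m,\ a\in\mathbb C^n\}}$;
3. $w\in\overline{\{t\,T(a)v:t\in\mathbb G_m,\ a\in\mathbb C^n\}}$.

*Proof.* Assume (1). Fix $a$ and let $\tau\to\infty$. Then $\delta(\tau)\operatorname{ev}(a)$ tends to the vector with coordinate $F_j(a)$ at $F_j$ and zero elsewhere. The closure in (2) contains all these limits. Choosing $a$ with $F(a)\to b$ shows that it contains $w$.

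By the first identity in Equation (2), the set in Item 2 is contained in the set in Item 3. So Item 2 implies Item 3.

Assume (3). The coordinates of $t\operatorname{ev}(a)$ at $F_0,\dots,F_m$ form the vector $tF(a)=F(t^{1/3}a)$, which lies in $F(\mathbb C^n)$. Projecting onto these coordinates gives (1). ∎

*Proof of Theorem 3(2).* Containment for explicit presentations, and hence for split presentations, is a special case of Image-Closure. It reduces to APS by Proposition 14.

For the converse, start from any instance of Image-Closure and construct $F$, $W$, $v$ and $w$ as above. The group
$$G=\{t\,T(a):t\in\mathbb G_m,\ a\in\mathbb C^n\}$$
is the image of a representation of $\mathbb G_m\times\mathbb G_a^n$. It has the split presentation consisting of the $N_i$ and the lattice of integer vectors with coordinate sum zero. By Lemma 15, the instance is positive if and only if $w\in\overline{G\cdot v}$. ∎

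*Proof of Corollary 2.* Take $M_0=2\,\mathrm{Id}$ and $M_i=T(e_i)$ for $1\le i\le n$. These are commuting integer matrices, and $v,w$ are integer vectors. The reachable states are $2^kT(a)v$ with $k\in\mathbb N$ and $a\in\mathbb N^n$. The pairs $(2^k,a)$ are Zariski dense in $\mathbb G_m\times\mathbb G_a^n$. Hence the Zariski closure of the reachable set is $\overline{G\cdot v}$. ∎

By Equation (2), the matrices $\delta(\tau)T(a)$ give a representation of the group $\mathbb G_m\ltimes\mathbb G_a^n$ of dilations and translations. It shows that Theorem 3(1) already fails for metabelian groups, unless $\mathrm P=\mathrm{NP}$.

**Proposition 16.** *The null-cone problem for representations of $\mathbb G_m\ltimes\mathbb G_a^n$ is APS-complete.*

*Proof.* The upper bound follows from Proposition 14. Since $w$ is a fixed point, the orbit of $v-w$ is the orbit of $v$ translated by $-w$. Its closure therefore contains $0$ exactly when Item 2 of Lemma 15 holds. ∎

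## 5 Powers of a Fixed Group

We now realise the groups of Section 4 as stabilisers inside powers of $H$. The link is the following standard observation.

**Lemma 17.** *Let $G$ act on $R\oplus V$, and let $B$ be the stabiliser of $u\in R$. For $v,w\in V$,*
$$(u,w)\in\overline{G\cdot(u,v)}\iff w\in\overline{B\cdot v}.$$

*Proof.* The right-to-left implication is immediate. For the other, suppose that $g_ku\to u$ and $g_kv\to w$. By Fact 8, $g_k=c_kb_k$ with $c_k\to1$ and $b_k\in B$. Then $b_kv=c_k^{-1}g_kv\to w$. ∎

Extending a representation from $B$ to $G$ could increase its dimension greatly. We avoid this by extending each summand $W_j$ separately, using only the factors on which it depends.

### 5.1 Containment

*Proof of Theorem 4(1).* The upper bound follows from Proposition 14.

Since $H$ is not unipotent, it contains a subgroup $S\cong\mathbb G_m$. Since it is not a torus, it contains a non-trivial unipotent element, and hence a subgroup $U\cong\mathbb G_a$. By Fact 9(2), $S$ and $U$ are the stabilisers of vectors $u_S$ and $u_U$ in fixed representations of $H$.

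Given small forms $F$ in $n$ variables, put $G=H^{n+1}$, with factors numbered $0,\dots,n$. Let
$$u=(u_S,u_U,\dots,u_U),$$
where the $i$th factor acts on the $i$th summand. The stabiliser of $u$ is $B=S\times U^n$. Let $B$ act on $W$ by the matrices $t\,T(a)$.

The action on $W_j$ factors through $S\times U^{I_j}$. This group is observable in $H\times H^{I_j}$, being the stabiliser of the corresponding part of $u$. By Fact 9(1), $W_j$ embeds equivariantly in a representation $\widetilde W_j$ of $H\times H^{I_j}$. We regard $\widetilde W_j$ as a representation of $G$ through the projection onto these factors.

Up to renaming variables there are only finitely many small forms. The representations $\widetilde W_j$ and the embeddings can thus be taken from a finite list depending only on $H$. All constants lie in one number field, and $\widetilde W=\bigoplus_j\widetilde W_j$ can be written down in polynomial time.

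The subspace $W\subseteq\widetilde W$ is closed and $B$-invariant. By Lemmas 17 and 15,
$$(u,w)\in\overline{G\cdot(u,v)}\iff w\in\overline{B\cdot v}\iff b\in\overline{F(\mathbb C^n)} .$$
Proposition 14 completes the reduction. ∎

**Example 18.** For $H=\mathrm{SL}_2$, take $S$ to be the diagonal subgroup and $U$ the upper unitriangular subgroup. They are the stabilisers of $e_1e_2\in\operatorname{Sym}^2\mathbb C^2$ and $e_1\in\mathbb C^2$, respectively. Thus containment is NP-hard for $\mathrm{SL}_2^n$, although it is in polynomial time for the maximal torus of this group. ◀

### 5.2 Intersection

To obtain hardness of intersection, we arrange that the target vector has a closed orbit.

Write $H=L\ltimes H_u$, where $H_u$ is the unipotent radical and $L$ is connected reductive [21]. Assume that the product is not direct. Then $L$ acts non-trivially on the Lie algebra of $H_u$. So does a maximal torus of $L$, because its conjugates are dense in $L$.

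Choose a weight vector with non-trivial weight, and let $U\cong\mathbb G_a$ be the subgroup of $H_u$ obtained by exponentiating its span. Choose a subtorus $S\cong\mathbb G_m$ on which the weight is non-trivial. Then $s\in S$ acts on $U$ as multiplication by $s^\kappa$, for a fixed integer $\kappa\neq0$. For a non-empty finite set $I$, define
$$B_I=\{(a_is)_{i\in I}: s\in S,\ a_i\in U\}\le H^I .$$

**Lemma 19.** *Each quotient $H^I/B_I$ is affine. For $n\geq2$, one can construct in time polynomial in $n$ a vector $u$, in a representation of $H^n$, whose stabiliser is $B_{\{1,\dots,n\}}$ and whose orbit is closed.*

*Proof.* As a variety, $H/U\cong L\times(H_u/U)$. This is affine, since homogeneous spaces of unipotent groups are affine. The torus $S$ acts freely on $(H/U)^I$ by simultaneous right multiplication. All its orbits have the same dimension and are therefore closed. Hence the quotient, which is $H^I/B_I$, is affine.

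By Fact 9(3), fix a vector $u'$ in a representation of $H^2$ with closed orbit and stabiliser $B_{\{1,2\}}$. Let $u=(u_2,\dots,u_n)$, where $u_i$ is a copy of $u'$ on which $H^n$ acts through factors $1$ and $i$. An element $g$ fixes $u$ exactly when $(g_1,g_i)\in B_{\{1,2\}}$ for all $i\ge2$. So the stabiliser is $B_{\{1,\dots,n\}}$.

To show that the orbit is closed, suppose that $gu$ converges as $g$ runs through a sequence in $H^n$. We suppress the sequence index. For each $i\ge2$, the sequence $(g_1,g_i)u'$ converges within the closed orbit of $u'$. By Fact 8, there are convergent sequences $c_i,c_i'$ in $H$ and a sequence $s_i$ in $S$ with
$$g_1\in c_is_iU,\qquad g_i\in c_i's_iU .$$
Comparing the expressions for $g_1$ gives $c_i^{-1}c_2\in s_is_2^{-1}U$. The left side converges, and $SU$ is a closed subgroup. So its $S$-component $s_is_2^{-1}$ converges in $S$. We now have
$$g_1\in c_2\,s_2U,\qquad g_i\in(c_i's_is_2^{-1})\,s_2U\quad(i\ge2).$$
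Thus $g$ is a convergent sequence in $H^n$ multiplied on the right by elements of $B_{\{1,\dots,n\}}$. The limit of $gu$ therefore lies in $H^n\cdot u$. ∎

*Proof of Theorem 4(2).* Given small forms $F$ in $n\ge2$ variables, put $G=H^n$ and $B=B_{\{1,\dots,n\}}$. Take $u$ from Lemma 19. Let $(a_is)_i\in B$ act on $W$ by $T(a)\delta(s^\kappa)$. By Equation (2) this is a representation, and $B\cdot v$ is the set in Item 2 of Lemma 15.

The action on $W_j$ factors through $B_{I_j}$, which is observable in $H^{I_j}$ by Lemma 19 and Fact 9(3). As in Section 5.1, we embed each $W_j$ in a representation of $H^{I_j}$ taken from a fixed finite list.

We claim that $G\cdot(u,w)$ is closed. The first component of a point in its closure lies in the closed orbit $G\cdot u$. After applying an element of $G$, that point therefore has the form $(u,y)$. By Lemma 17, $y\in\overline{B\cdot w}$. Since $B$ fixes $w$, we get $y=w$, proving the claim.

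Consequently, the orbit closures of $(u,v)$ and $(u,w)$ meet if and only if $(u,w)\in\overline{G\cdot(u,v)}$. By Lemmas 17 and 15, this holds if and only if $b\in\overline{F(\mathbb C^n)}$. Proposition 14 completes the reduction. ∎
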